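\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\bf 1}}
\def\sB{{\mathcal B}}
\def\EE{{\mathcal E}}
\def\GG{{\mathcal G}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}

\begin{document}
\title[Harnack inequality with degenerate kernels and killing]{A characterization of the Harnack inequality for Markov processes with degenerate jump kernels and arbitrary killing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider symmetric pure jump processes in a proper open set $D\subset\R^d$ whose jump kernels are comparable, away from the boundary, to a radial kernel of mixed polynomial growth. Kim, Song and Vondra\v{c}ek proved the scale invariant Harnack inequality for such processes under five further assumptions: a tail bound, a H\"older condition and a comparability condition on the kernel, a Hardy-type bound on the killing, and an upper scaling order below two. We drop all five and show that the inequality is equivalent to three explicit conditions, stated in terms of a critical radius determined by the killing and the long jumps. None of the three is redundant. In particular, for orders below two the tail bound and the H\"older condition can both be deleted from the earlier theorem, and the killing may blow up like any power of the distance to the boundary.
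\end{abstract}
\maketitle

\noindent{\bf MSC 2020}: Primary 60J45; Secondary 60J46, 60J76.

\section{Introduction and setting}\label{s:intro}

This paper determines when the scale invariant Harnack inequality holds for a class of symmetric jump processes in a proper open set $D\subset\R^d$, $d\ge1$, which contains the class studied by Kim, Song and Vondra\v{c}ek in \cite{KSV}. The jump kernels are elliptic in the interior of $D$ but may tend to zero or to infinity at $\partial D$. Subordinate killed L\'evy processes and trace processes are the motivating examples. Under the assumptions of \cite{KSV}, killing and long jumps are too rare to affect the order of the mean exit time from an interior ball. Here they may be arbitrarily frequent.

Let $\Psi:(0,\infty)\to(0,\infty)$ be non-decreasing, with $\int_0^1s\Psi(s)^{-1}ds<\infty$ and
\begin{equation}\label{e:scal}
a_1(t/s)^{2\delta_1}\le \Psi(t)/\Psi(s)\le a_2(t/s)^{2\delta_2},\qquad 0<s\le t<\infty,
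\end{equation}
for some $a_1,a_2>0$ and $0<\delta_1\le\delta_2<\infty$. We do not require $\delta_2<1$. Let $j$ be a Borel function with $j(r)\asymp r^{-d}\Psi(r)^{-1}$, where $\asymp$ means that the ratio of the two sides lies between positive constants. Following \cite{BKKL}, put
$$
\Phi(r):=\frac{r^2}{2\int_0^r s\Psi(s)^{-1}ds}.
$$
If $\delta_2<1$, then $\Phi\asymp\Psi$. The basic case is $\Psi(r)=r^\alpha$, $0<\alpha<2$.

Write $\delta_D(x)={\rm dist}(x,\partial D)$. Let $\sB:D\times D\to[0,\infty)$ and $\kappa:D\to[0,\infty)$ be Borel functions, and set
$$
J(x,y):=\sB(x,y)j(|x-y|),\qquad
V(x):=\kappa(x)+\int_{D\setminus B(x,\delta_D(x)/2)}J(x,z)\,dz .
$$
Thus $V$ is the total rate of killing and of long jumps. The following hypotheses are in force throughout.

\medskip\noindent
\textbf{(H0)} $V\in L^1_{\rm loc}(D)$.

\medskip\noindent
\textbf{(H1)} $\sB$ is symmetric.

\medskip\noindent
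\textbf{(H2)} For each $a\in(0,1)$ there is $C_1(a)\ge1$ such that $C_1(a)^{-1}\le\sB(x,y)\le C_1(a)$ whenever $\delta_D(x)\wedge\delta_D(y)\ge a|x-y|$.

\medskip
The last two are taken from \cite{KSV}. Given them, \textbf{(H0)} says only that
$$
\EE(u,u):=\frac12\int_D\int_D(u(x)-u(y))^2J(x,y)\,dy\,dx+\int_Du^2\kappa\,dx
$$
is finite for $u\in C_c^\infty(D)$. The closure of $(\EE,C_c^\infty(D))$ in $L^2(D)$ is a regular Dirichlet form. Let $Y$ be its Hunt process, defined for quasi-every (q.e.) starting point, and let $\tau_U$ be the exit time from $U$. Functions vanish at the cemetery $\partial$, and $Y_\infty=\partial$.

A Borel function $f:D\to[0,\infty)$ is \emph{harmonic} in an open set $U\subset D$ if $f(x)=\E_xf(Y_{\tau_{U'}})$ for q.e.\ $x\in U'$, for every bounded open $U'$ with $\overline{U'}\subset U$. The scale invariant Harnack inequality is the following statement.

\medskip\noindent
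\textbf{(HI)} There is $C_H\ge1$ such that, for every ball $B(x_0,r)\subset D$ and every $f\ge0$ harmonic in that ball,
$$
\esup_{B(x_0,r/2)}f\le C_H\einf_{B(x_0,r/2)}f .
$$

In the setting of \cite{KSV} this is the same as the pointwise inequality, see Remark \ref{r:point}. Theorem 1.1 of \cite{KSV} proves it for $r\le1$ when $\delta_2<1$, $\kappa\le C/\Psi(\delta_D)$, and three more hypotheses hold. Hypothesis \textbf{(H3)} amounts to $V-\kappa\le C/\Psi(\delta_D)$. Hypothesis \textbf{(H4)} is a H\"older condition on $\sB$ at the diagonal, imposed when $\delta_2\ge1/2$. Hypothesis \textbf{(H5)} is a pointwise form of the next condition.

\medskip\noindent
\textbf{(H5$'$)} There is $C\ge1$ such that, if $B(x,2r)\subset D$, then for a.e.\ $z\in D\setminus B(x,2r)$,
$$
\esup_{B(x,r)}J(\cdot,z)\le C\einf_{B(x,r)}J(\cdot,z).
$$

We assume none of these. For $w\ge0$ let $\av{w}{x,s}$ be the mean of $w$ over $B(x,s)$, and put
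$$
I_w(y,b):=\int_0^b\Phi(s)\av{w}{y,s}\frac{ds}{s}.
$$
Let $R(x):=\delta_D(x)/200$ and define the \emph{critical radius}
$$
\rho(x):=\sup\{s\in(0,R(x)]:\ \Phi(s)\av{V}{x,s}\le1\},\qquad \sup\emptyset:=0 .
$$
It is positive at every Lebesgue point of $V$. The following conditions involve constants $\Lambda,L\ge1$ and are required at every $x\in D$ with $\rho(x)>0$.

\medskip\noindent
\textbf{(A1)} $I_V(y,\rho(x))\le\Lambda$ for all $y\in B(x,R(x))$.

\medskip\noindent
\textbf{(A2)} If $\rho(x)\le\delta_D(x)/\Lambda$, then $\Psi(\rho(x))\le\Lambda\Phi(\rho(x))$.

\medskip\noindent
\textbf{(A3)} Let $0<r\le R(x)$, $y\in B(x,r)$ and $b=r\wedge\rho(x)$. For a.e.\ $z\in D\setminus B(x,8r)$, the function $w=J(\cdot,z)$ satisfies
\begin{equation}\label{e:A3}
I_w(y,b)\le\Lambda\,\Phi(b)\Big(\av{w}{x,(Lb)\wedge(4r)}+\frac{\Psi(b)}{\Psi(r)}\av{w}{x,4r}\Big).
\end{equation}

Condition \textbf{(A1)} is a Kato bound at the critical scale. It does not limit the size of $V$, since $\rho$ shrinks as $V$ grows. Condition \textbf{(A2)} excludes diffusive motion at the critical scale unless $\rho\asymp\delta_D$, and is automatic if $\delta_2<1$. For $r\le\rho(x)$, condition \textbf{(A3)} limits the concentration of $J(\cdot,z)$. For $r\gg\rho(x)$ it also limits how small $J(\cdot,z)$ can be on a ball of radius $L\rho(x)$.

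\begin{thm}[characterization of the Harnack inequality]\label{t:main}
Assume \textbf{(H0)}--\textbf{(H2)}.

{\rm (a)} \textbf{(HI)} holds if and only if \textbf{(A1)}--\textbf{(A3)} hold for some $\Lambda,L\ge1$.

{\rm (b)} In that case there is $C>0$ with the following property. Let $B(x_1,r)$ and $B(x_2,r)$ lie in $D$, let $|x_1-x_2|\ge r/2$, and let $\bar J$ be the mean of $J$ over $B(x_1,r/16)\times B(x_2,r/16)$. Then every $f\ge0$ harmonic in both balls satisfies
$$
\esup_{B(x_2,r/2)}f\le\frac{C}{r^d\,\Phi(r\wedge\rho(x_1))\,\bar J}\ \einf_{B(x_1,r/2)}f .
$$
\end{thm}

The equivalence is quantitative: $C_H$ and $(\Lambda,L)$ control each other, given $d$, $\Psi$, $j$ and $C_1(1/3)$. The second theorem specializes to kernels satisfying \textbf{(H5$'$)} and identifies the exact role of that condition.

\begin{thm}\label{t:H5}
Assume \textbf{(H0)}--\textbf{(H2)}.

{\rm (a)} Suppose that \textbf{(H5$'$)} holds and that $k:=\kappa+1/\Phi(\delta_D)$ satisfies $\esup k\le C\einf k$ on every ball $B(x,\delta_D(x)/8)$, with $C$ independent of $x$. Then $1/\Phi(\rho)\asymp V+1/\Phi(\delta_D)$ a.e., and \textbf{(HI)} is equivalent to \textbf{(A2)}. In particular, \textbf{(HI)} holds if $\delta_2<1$, and it holds for arbitrary $\delta_2$ if $V\Phi(\delta_D)$ is bounded.

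{\rm (b)} Let $\delta_2<1$. The processes with constant killing $\kappa\equiv\lambda$, $\lambda\ge0$, satisfy \textbf{(HI)} with a common constant if and only if \textbf{(H5$'$)} holds.
\end{thm}

Hence \textbf{(H3)}, \textbf{(H4)} and the restriction $r\le1$ can be deleted simultaneously from \cite[Theorem 1.1(a)]{KSV}, and $\kappa=\delta_D^{-\gamma}$ is allowed for every $\gamma$. Under the hypotheses of \cite{KSV} we have $\rho\asymp\delta_D$. If then $|x_1-x_2|<Kr$ with $K\ge1$, \textbf{(H2)} bounds the factor in Theorem \ref{t:main}(b) by $CC_1(\frac1{2(K+1)})K^{d+2\delta_2}$, which is the bound in \cite[Theorem 1.1(b)]{KSV}.

The proof in \cite{KSV} follows the method of \cite{BL,SV}. The condition (UJS) of \cite{BBK}, which bounds $J(\cdot,z)$ by its averages, is weaker than \textbf{(H5)}. It enters the characterization of the parabolic Harnack inequality in \cite{CKWp}, and energy methods derive Harnack inequalities from it without any regularity such as \textbf{(H4)}, see \cite{KW} and also \cite{CKWe}. So the removal of \textbf{(H4)} alone is known in substance. These results work with a tail bound for $J$ that matches its local order. The recent boundary theory in \cite{CKSV} likewise has a tail bound and at most critical killing. Partial results towards a characterization for unimodal L\'evy processes are in \cite{M}. Section \ref{s:ex} shows that (UJS) is no longer sufficient when $\rho\ll\delta_D$.

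Concerning large killing, \cite[Example 5.9]{BKK} shows that the boundary Harnack inequality proved there survives killing by a multiplicative functional. That inequality compares ratios of harmonic functions, and does not decide \textbf{(HI)}. Heat kernels of the fractional Laplacian with supercritical potentials are estimated in \cite{CS}. Our critical radius is modelled on that of Shen \cite{Sh} for $-\Delta+V$, and the link between Kato conditions and Harnack inequalities goes back to \cite{AS}. We borrow the auxiliary process of Section \ref{s:green} from \cite[Section 3]{KSV}. The splitting of a Green potential in Section \ref{s:hi} is in the spirit of the balayage argument of \cite{BBK}. Apart from general Dirichlet form theory \cite{FOT}, the only result used in the proofs of the two theorems is the heat kernel estimate of \cite{BKKL}.

The paper is organized as follows. Section \ref{s:prelim} contains preliminary estimates. In Section \ref{s:green} we obtain two-sided Green function estimates in interior balls at all scales. Section \ref{s:hi} proves that \textbf{(A1)}--\textbf{(A3)} are sufficient. Section \ref{s:nec} proves that they are necessary and completes the proofs of both theorems. Section \ref{s:ex} gives examples, including one in which each of the three conditions fails alone.

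The letters $c,C$ denote positive constants that may change from line to line. They depend only on $d,\Psi,j,C_1(1/3)$, on the constants in the conditions currently assumed, and on indicated parameters. For a ball $B$, $aB$ is the concentric ball with $a$ times the radius, and $\omega_d=|B(0,1)|$.

\section{Preliminary results}\label{s:prelim}

From $1/\Phi(r)=2\int_0^1u\Psi(ru)^{-1}du$ and \eqref{e:scal} we see that $\Phi$ is a continuous increasing bijection of $(0,\infty)$, with
\begin{equation}\label{e:Phi}
\Phi\le\Psi,\qquad a_1(t/s)^{2\delta_1}\le\Phi(t)/\Phi(s)\le(t/s)^2\quad(s\le t).
\end{equation}
Fix $\lambda_0>1$ such that $\Phi(\lambda_0s)\ge2\Phi(s)$ for all $s$. In polar coordinates,
\begin{equation}\label{e:jtail}
\int_{|z|>r}j(|z|)\,dz\le\frac{C}{\Psi(r)},\qquad
\int_{\R^d}\Big(1\wedge\frac{|z|^2}{r^2}\Big)j(|z|)\,dz\le\frac C{\Phi(r)}.
\end{equation}
By \textbf{(H2)} with $a=1/3$,
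\begin{equation}\label{e:ell}
J(x,y)\asymp j(|x-y|)\qquad\text{if }|x-y|\le\tfrac34\delta_D(x).
\end{equation}
Consequently, for $x\in D$ and $s>0$,
\begin{equation}\label{e:V}
V(x)-\kappa(x)\ge\frac c{\Psi(\delta_D(x))},\qquad
\int_{D\setminus B(x,s)}J(x,z)\,dz\le V(x)-\kappa(x)+\frac C{\Psi(s)}.
\end{equation}

Let $P^U_t$ and $G_U$ be the semigroup and Green operator of $Y$ killed on leaving an open set $U$. Write $Jh(y)=\int_DJ(y,z)h(z)\,dz$. If $h\ge0$ vanishes on $U$, the L\'evy system of $Y$ (see \cite[Section 5.3]{FOT}) gives
\begin{equation}\label{e:LS}
\E_x[h(Y_{\tau_U});\,Y_{\tau_U-}\ne Y_{\tau_U}]=G_U(Jh)(x)\quad\text{for q.e. }x\in U.
\end{equation}
If $h$ vanishes on $\overline U$, the left side equals $\E_xh(Y_{\tau_U})$.

The Green functions will be compared with the following kernels. For $b>0$ let
$$
\theta_b(s):=\begin{cases}\Phi(s),&s\le b,\\ \Phi(b)\Psi(b)/\Psi(s),&s>b,\end{cases}
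\qquad g_b(u):=\int_u^\infty\frac{\theta_b(s)}{s^{d+1}}\,ds .
$$
By Fubini's theorem, for $w\ge0$,
\begin{equation}\label{e:GG}
\GG_bw(y):=\int g_b(|y-v|)w(v)\,dv=\omega_d\int_0^\infty\theta_b(s)\av{w}{y,s}\frac{ds}s\ \ge\ \omega_dI_w(y,b).
\end{equation}
The scaling of $\Phi$ and $\Psi$ gives $\GG_b1\asymp\Phi(b)$ and
\begin{equation}\label{e:g}
g_b(u)\asymp\int_u^\infty\frac{\Phi(s\wedge b)}{s^{d+1}}\,ds\quad(u\le b),\qquad
g_b(u)\asymp\Phi(b)\Psi(b)j(u)\quad(u\ge b).
\end{equation}
It also gives $g_b(u)\asymp g_{b'}(u')$ when $b\asymp b'$ and $u\asymp u'$, which we use without comment. Since $\Phi^{-1}(t)^{-d}=d\int_{\Phi^{-1}(t)}^\infty s^{-d-1}ds$, for $0<\lambda_0a\le b$ we have
\begin{equation}\label{e:time}
\int_{\Phi(a)}^{\Phi(b)}\frac{dt}{\Phi^{-1}(t)^{d}}=d\int_a^\infty\frac{\Phi(s\wedge b)-\Phi(a)}{s^{d+1}}\,ds\ge\frac d2\,g_b(\lambda_0a).
\end{equation}
For locally integrable $w\ge0$, the function $I_w(\cdot,b)$ is lower semicontinuous by Fatou's lemma. So an upper bound for it that holds a.e.\ on an open set holds everywhere on that set.

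\begin{lemma}\label{l:cover}
Let $w\ge0$ and suppose that $I_w(\cdot,b)\le N$ on a Borel set $E$. Then $\av{w\1_E}{y,s}\le CN/\Phi(b)$ for all $y\in\R^d$ and $s\ge b$, and $\GG_b(w\1_E)\le CN$ on $E$.
\end{lemma}

\begin{proof}
Restricting the integral $I_w(y,b)$ to $[b/2,b]$ gives $\int_{B(y,b/2)}w\le CNb^d/\Phi(b)$ for $y\in E$. The part of $E$ in any ball of radius $s\ge b$ is covered by $C(s/b)^d$ such balls. This proves the first claim. The second follows by splitting the last integral in \eqref{e:GG} at $s=b$.
\end{proof}

We quote the following from \cite[Theorem 1.2]{BKKL}. Let $J^Z$ be a symmetric Borel kernel on $\R^d$ with $J^Z(x,y)\asymp j(|x-y|)$. The pure jump Dirichlet form $\EE^Z$ with this kernel is associated with a Feller process $Z$, which has a continuous transition density $p^Z$. With $s=\Phi^{-1}(t)$,
\begin{align}
p^Z(t,x,y)&\le C\Big(s^{-d}\wedge\big(t\,j(|x-y|)+s^{-d}e^{-c|x-y|^2/s^2}\big)\Big),\label{e:UHK}\\
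p^Z(t,x,y)&\ge cs^{-d}\qquad\text{if }|x-y|\le cs.\label{e:LHK}
\end{align}
The constants depend on $J^Z$ only through the comparison constant. We write $\tau^Z_U$, $p_U^Z$, $P_t^{Z,U}$ and $G_U^Z$ for the exit time from $U$ and for the density, semigroup and Green operator of the killed process.

Put $\bar p(t,u)=\sup_{|x-y|\ge u}p^Z(t,x,y)$. By \eqref{e:UHK}, for every $M\ge d$,
\begin{equation}\label{e:pbar}
\bar p(t,u)\le Ctj(u)+C_M\frac{\Phi^{-1}(t)^{M-d}}{u^M},\qquad
\bar p(t,u)\le\frac{Ct}{u^d\Phi(u)}.
\end{equation}
For $t\le\Phi(u)$ the second bound follows from the first with $M=d+2$ and \eqref{e:Phi}. For $t>\Phi(u)$ it follows from $p^Z\le C\Phi^{-1}(t)^{-d}$.

\begin{lemma}\label{l:Z}
{\rm (a)} Let $\eta>0$, $M\ge d$ and $H(u)=\int_0^\infty e^{-\eta t/\Phi(b)}\bar p(t,u)\,dt$. Then for all $b,u>0$,
$$
H(u)\le C_\eta\Phi(b)^2j(u)+C_{\eta,M}\Phi(b)b^{M-d}u^{-M}\qquad\text{and}\qquad H(u)\le C_\eta\, g_b(u).
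$$

{\rm (b)} There is $\epsilon\in(0,1/2)$ such that $p_U^Z(\Phi(s),x,y)\ge cs^{-d}$ whenever $B(x,s/\epsilon)\subset U$ and $|x-y|\le\epsilon s$.

{\rm (c)} For a ball $B$ of radius $r$, $P_t^{Z,B}1\le Ce^{-ct/\Phi(r)}$. Hence $G_B^Z1\le C\Phi(r)$.
\end{lemma}

\begin{proof}
(a) The first bound follows by integrating \eqref{e:pbar} and using $\Phi^{-1}(t)\le Cb(1+t/\Phi(b))^{1/(2\delta_1)}$. If $u\ge b$, take $M=d+2\delta_2$. Then $b^{M-d}u^{-M}\le C\Psi(b)j(u)$, and \eqref{e:g} gives the second bound. If $u<b$, the times $t\le\Phi(u)$ contribute at most $C\Phi(u)u^{-d}\le Cg_b(u)$ by \eqref{e:pbar}. The other times contribute at most
$$
C\int_{\Phi(u)}^\infty\frac{e^{-\eta t/\Phi(b)}}{\Phi^{-1}(t)^d}\,dt
\le C\int_u^\infty\int_0^{\Phi(s)}e^{-\eta t/\Phi(b)}dt\,\frac{ds}{s^{d+1}}
\le C_\eta\int_u^\infty\frac{\Phi(s\wedge b)}{s^{d+1}}\,ds,
$$
and we use \eqref{e:g} again.

(b) With $t=\Phi(s)$,
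$$
p_U^Z(t,x,y)=p^Z(t,x,y)-\E_x[p^Z(t-\tau_U^Z,Z_{\tau_U^Z},y);\tau_U^Z<t].
$$
Here $|Z_{\tau^Z_U}-y|\ge s/(2\epsilon)\ge s$, so the last term is at most $C\epsilon^ds^{-d}$ by \eqref{e:pbar}. Use \eqref{e:LHK} and take $\epsilon$ small.

(c) We have $P_t^{Z,B}1\le Cr^d\Phi^{-1}(t)^{-d}\le1/2$ when $t$ is a large multiple of $\Phi(r)$. Now iterate.
\end{proof}

The constant $\epsilon$ is fixed from now on.

\section{Green function estimates}\label{s:green}

In Sections \ref{s:green}--\ref{s:nec}, $x_0$ is an arbitrary point of $D$ and
$$
\ell:=\delta_D(x_0),\qquad\rho_0:=\rho(x_0),\qquad W:=B(x_0,\ell/8).
$$
By \eqref{e:ell}, $J(x,y)\asymp j(|x-y|)$ on $2W\times2W$. For $x\in W$ we have $B(x,\ell/8)\subset2W\subset B(x,\delta_D(x)/2)$, so \eqref{e:V} gives
\begin{equation}\label{e:VW}
V(x)-\kappa(x)\le\int_{D\setminus2W}J(x,z)\,dz\le C(V(x)-\kappa(x)),\qquad x\in W.
\end{equation}
Let $J^Z=J$ on $2W\times2W$ and $J^Z(x,y)=\gamma_0j(|x-y|)$ elsewhere, and put
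$$
q(x):=\1_W(x)\Big(\kappa(x)+\int_{D\setminus2W}J(x,z)\,dz-\gamma_0\int_{\R^d\setminus2W}j(|x-z|)\,dz\Big).
$$
By \eqref{e:jtail}, \eqref{e:V} and \eqref{e:VW}, we can fix $\gamma_0>0$, independently of $x_0$, so that
$$
V/2\le q\le CV\quad\text{on }W.
$$
For $u\in C_c^\infty(W)$ we have $\EE(u,u)=\EE^Z(u,u)+\int u^2q\,dx$. For open $U\subset W$, $C_c^\infty(U)$ is a core for the part on $U$ of either side. Hence, by \cite[Section 4.4 and Theorems 6.1.1, 6.1.2]{FOT},
\begin{equation}\label{e:FK}
P_t^Uf(x)=\E_x[e^{-A_t}f(Z_t);t<\tau_U^Z]\quad\text{a.e.},\qquad A_t:=\int_0^tq(Z_s)\,ds .
\end{equation}
Since $q\in L^1$, $A_t$ is finite $\P_x$-a.s.\ for a.e.\ $x$. It follows from \eqref{e:FK} that $P_t^U$ has a symmetric, jointly measurable kernel $p_U\le p_U^Z$. Put $G_U(x,y)=\int_0^\infty p_U(t,x,y)\,dt$. Statements about these kernels are meant for a.e.\ $(x,y)$. None of this uses \textbf{(A1)}--\textbf{(A3)}.

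\begin{lemma}\label{l:rho}
Assume \textbf{(A1)}. Then $\rho_0>0$, and on $W$ we have $\rho\asymp\rho_0$ and $\GG_{\rho_0}q\le C$.
\end{lemma}

\begin{proof}
Let $\rho(x)>0$ and $y\in B(x,R(x))$. By \textbf{(A1)}, some $s\in[e^{-2\Lambda}\rho(x)/2,\rho(x)/2]$ satisfies $\Phi(s)\av{V}{y,s}\le1$. As $s\le R(x)/2\le R(y)$, we get $\rho(y)\ge e^{-2\Lambda}\rho(x)/2$. Any two points of $W$ are joined by a bounded number of such steps, and $\rho>0$ a.e. Hence $\rho\asymp\rho_0>0$ on $W$. Now $I_V(y,c\rho_0)\le I_V(y,\rho(y))\le\Lambda$ for $y\in W$, and Lemma \ref{l:cover} gives the last claim.
\end{proof}

\begin{lemma}\label{l:low}
Assume \textbf{(A1)}. For each $K\ge1$ there are $n=n(K)$ and $c_K>0$ such that, for $B=B(x_0,r)$ with $r\le\ell/8$ and $b=r\wedge\rho_0$,
$$
\int_0^{n\Phi(b)}p_B(t,x,y)\,dt\ge c_K\,g_b(|x-y|),\qquad x,y\in\tfrac12B,\ |x-y|\le Kb .
$$
In particular,
\begin{equation}\label{e:exit}
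G_B1\ge c\,\Phi(b)\quad\text{a.e. on }\tfrac12B.
\end{equation}
\end{lemma}

\begin{proof}
Let $s\le b':=\epsilon b/4$ and $t=\Phi(s)$. By Lemmas \ref{l:Z}(a) and \ref{l:rho},
$$
\int_0^t\!\int p^Z(t',x,v)q(v)\,dv\,dt'\le C\GG_{\rho_0}q(x)\le C,\qquad x\in W.
$$
Splitting the time integral at $t/2$ and using \eqref{e:UHK}, we obtain for $x,y\in W$
$$
\int_0^t\!\int p^Z(t',x,v)q(v)p^Z(t-t',v,y)\,dv\,dt'\le Cs^{-d}.
$$
The left side is the density of the measure $\E_x[A_t;Z_t\in dy]$. Since $e^{-a}\ge e^{-m}(1-a/m)$ for $a\ge0$ and $m>0$, \eqref{e:FK} yields
$$
p_B(t,x,y)\ge e^{-m}\big(p_B^Z(t,x,y)-Cm^{-1}s^{-d}\big).
$$
Take $m$ large. As $s/\epsilon\le r/4$, Lemma \ref{l:Z}(b) gives
\begin{equation}\label{e:NDL}
p_B(\Phi(s),x,y)\ge cs^{-d},\qquad x\in\tfrac34B,\ |x-y|\le\epsilon s .
\end{equation}

Put $K'=4\lambda_0K/\epsilon$ and $n=\lceil3K'/\epsilon\rceil$. If $x,y\in\frac12B$ and $|x-y|\le K's$, divide the segment $[x,y]$ into $n$ equal parts. In the Chapman--Kolmogorov equation, integrate only over the balls of radius $\epsilon s/3$ about the division points. Then \eqref{e:NDL} gives $p_B(n\Phi(s),x,y)\ge c_Ks^{-d}$.

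Finally, let $0<|x-y|\le Kb$ and $a=|x-y|/K'$. Then $\lambda_0a\le b'$, and the last bound applies for all $s\in[a,b']$. By \eqref{e:time},
$$
\int_0^{n\Phi(b)}p_B(t,x,y)\,dt\ge c_K\int_{\Phi(a)}^{\Phi(b')}\frac{dt}{\Phi^{-1}(t)^d}\ge c_K\,g_{b'}(\lambda_0a)\ge c_K\,g_b(|x-y|).
$$
Integration over $y\in B(x,b)\cap\frac12B$ gives \eqref{e:exit}.
\end{proof}

\begin{lemma}\label{l:surv}
Assume \textbf{(A1)}. Let $B=B(x_0,r)$ with $r\le\ell/20$, and $b=r\wedge\rho_0$. Then $\|P_t^B1\|_\infty\le Ce^{-ct/\Phi(b)}$ for all $t>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:Z}(c), the bound holds with $r$ in place of $b$. By Lemma \ref{l:rho} there is $c_1>0$ such that $\rho_0\le c_1\ell$ implies $2\rho\le R$ on $W$. If $\rho_0>c_1\ell$, then $b\asymp r$ and we are done. So let $\rho_0\le c_1\ell$. It suffices to prove the bound with $\rho_0$ in place of $b$.

For $x\in B$ put $s=2\rho(x)$. Then $s\asymp\rho_0$ and $B(x,s)\subset\frac12W$. Moreover, $\Phi(s)\av{V}{x,s}>1$ by the definition of $\rho(x)$. Lemma \ref{l:low}, applied to the ball $W$, gives $T=n\Phi(\rho_0)$ such that for a.e.\ $x\in B$,
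$$
1-P_T^B1(x)\ge\E_x\big[1-e^{-A_{T\wedge\tau_W^Z}}\big]=\int_0^TP_t^Wq(x)\,dt\ge\frac{c\,\Phi(\rho_0)}{\rho_0^d}\int_{B(x,s)}V\ge c .
$$
The semigroup property completes the proof.
\end{proof}

\begin{prop}\label{p:green}
Assume \textbf{(A1)}. Let $B=B(x_0,r)$ with $r\le\ell/20$, and $b=r\wedge\rho_0$.

{\rm (a)} On $B\times B$ we have $G_B(x,y)\le Cg_b(|x-y|)$ and, for every $M\ge d$,
\begin{equation}\label{e:fine}
G_B(x,y)\le C\Phi(b)^2j(|x-y|)+C_M\Phi(b)b^{M-d}|x-y|^{-M}.
\end{equation}

{\rm (b)} If \textbf{(A2)} also holds, then $G_B(x,y)\asymp g_b(|x-y|)$ on $\frac12B\times\frac12B$.
\end{prop}

\begin{proof}
(a) Every point is at distance at least $|x-y|/2$ from $x$ or from $y$. So the Chapman--Kolmogorov equation and symmetry give
$$
p_B(t,x,y)\le2\,\|P_{t/2}^B1\|_\infty\ \bar p(t/2,|x-y|/2).
$$
Now apply Lemmas \ref{l:surv} and \ref{l:Z}(a).

(b) If $r\le8\Lambda b$, the lower bound is Lemma \ref{l:low}. Otherwise $b=\rho_0\le\ell/\Lambda$, and $\Psi(b)\le\Lambda\Phi(b)$ by \textbf{(A2)}. Lemma \ref{l:low} still covers $|x-y|\le8b$.

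Let $x_1,x_2\in\frac12B$ with $|x_1-x_2|\ge4b$, and put $U_i=B(x_i,b)\subset B$. By Lemma \ref{l:rho} and \eqref{e:exit} with centre $x_i$, we have $G_{U_i}1\ge c\Phi(b)$ on $\frac12U_i$. Let $w\ge0$ vanish outside $\frac12U_2$. The strong Markov property, \eqref{e:LS} and symmetry give, for a.e.\ $x\in\frac12U_1$,
\begin{align*}
G_Bw(x)\ge G_{U_1}(JG_{U_2}w)(x)&\ge c\,j(|x_1-x_2|)\,G_{U_1}1(x)\int w\,G_{U_2}1\\
&\ge c\,\Phi(b)^2j(|x_1-x_2|)\int w .
\end{align*}
By \eqref{e:g}, $G_B(x,y)\ge cg_b(|x-y|)$ on $\frac12U_1\times\frac12U_2$. Countably many such products cover the remaining pairs.
\end{proof}

\section{Harnack inequality}\label{s:hi}

In this section we assume \textbf{(A1)}--\textbf{(A3)}. Fix $r\le\ell/400$ and write
$$
B_s=B(x_0,s),\qquad B=B_{10r},\qquad Q=\overline{B_{r/2}},\qquad b=r\wedge\rho_0 .
$$
Proposition \ref{p:green} applies to $B$, and $(10r)\wedge\rho_0\asymp b$. Let $\phi,\phi'$ be arbitrary bounded probability densities vanishing outside $B_{r/8}$.

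We split a harmonic function into three parts, according to whether $Y$ leaves $B$ by a jump from $B\setminus Q$, without a jump, or by a jump from $Q$.

\begin{lemma}\label{l:outer}
If $w\ge0$ vanishes on $Q$, then $\int\phi\,G_Bw\le C\int\phi'G_Bw$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that $G_B\phi\asymp G_B\phi'$ a.e.\ on $U:=B\setminus Q$. By Proposition \ref{p:green},
$$
G_B\phi\asymp g_b(r)\ \text{ a.e. on }B_r\setminus\overline{B_{r/5}},\qquad
\int_{B_{r/4}}G_B\phi=\int\phi\,G_B\1_{B_{r/4}}\asymp\Phi(b).
$$
The first estimate holds q.e.\ on that open set, because $G_B\phi$ is quasi-continuous (see \cite[Sections 2.1 and 4.4]{FOT}). The second shows that $h=\1_{B_{r/4}}G_B\phi$ satisfies $Jh\asymp j(r)\Phi(b)$ on $U$. Since $\phi=0$ on $U$, the strong Markov property and \eqref{e:LS} give, for q.e.\ $y\in U$,
\begin{align*}
G_B\phi(y)&=\E_y[G_B\phi(Y_{\tau_U});Y_{\tau_U}\in Q]\\
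&\asymp g_b(r)\,\P_y(Y_{\tau_U}\in Q\setminus B_{r/4})+j(r)\Phi(b)\,G_U1(y).
\end{align*}
The last expression does not depend on $\phi$.
\end{proof}

The next lemma spares us from deciding whether $Y$ can leave a ball continuously.

\begin{lemma}\label{l:creep}
Let $h\ge0$ be bounded, $\Omega_0=\{Y_{\tau_B-}=Y_{\tau_B}\in\partial B\}$, and $u(x)=\E_x[h(Y_{\tau_B});\Omega_0]$ for $x\in B$. Then $\int\phi u\le C\int\phi'u$.
\end{lemma}

\begin{proof}
The function $P_s^Bu(x)=\E_x[h(Y_{\tau_B});\Omega_0,\,s<\tau_B]$ decreases in $s$. It tends to $u(x)$ as $s\to0$ and to $0$ as $s\to\infty$. Put $\mu_t=(u-P_t^Bu)/t\ge0$. Then
$$
u_t:=G_B\mu_t=\frac1t\int_0^tP_s^Bu\,ds\ \uparrow\ u\quad\text{q.e. on $B$ as }t\downarrow0 .
$$
Let $B'=B_{2r}$. On $\Omega_0$ we have $\tau_{B'}<\tau_B$, so $u(x)=\E_x[u(Y_{\tau_{B'}});\tau_{B'}<\tau_B]$. Therefore
$$
G_{B'}\mu_t(x)=u_t(x)-\E_x[u_t(Y_{\tau_{B'}});\tau_{B'}<\tau_B]\longrightarrow0
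$$
boundedly, for q.e.\ $x\in B'$. By \eqref{e:exit} and symmetry,
$$
c\,\Phi(b)\int_Q\mu_t\le\int_{B'}\mu_t\,G_{B'}1=\int_{B'}G_{B'}\mu_t\longrightarrow0 .
$$
Lemma \ref{l:outer}, applied to $\mu_t\1_{B\setminus Q}$, gives
$$
\int\phi u_t\le\|G_B\phi\|_\infty\int_Q\mu_t+C\int\phi'u_t .
$$
Let $t\downarrow0$.
\end{proof}

\begin{lemma}\label{l:inner}
Let $h\ge0$ vanish on $B$, and let $w=Jh$. Then $\int\phi\,G_B(w\1_Q)\le C\int\phi'G_Bw$.
\end{lemma}

\begin{proof}
Let $x\in B_{r/8}$. Then $r\le R(x)$, $B(x,8r)\subset B$, $Q\subset B(x,r)$, and $b_x:=r\wedge\rho(x)\asymp b$. Integrating \eqref{e:A3} against $h(z)\,dz$ gives $I_w(\cdot,b_x)\le\Lambda N(x)$ on $B(x,r)$, where
$$
N(x):=\Phi(b_x)\Big(\av{w}{x,(Lb_x)\wedge(4r)}+\frac{\Psi(b_x)}{\Psi(r)}\av{w}{x,4r}\Big).
$$
By Proposition \ref{p:green}(a) and Lemma \ref{l:cover} with $E=B(x,r)$,
$$
\int\phi\,G_B(w\1_Q)\le C\sup_{B(x,r)}\GG_{b_x}(w\1_{B(x,r)})\le CN(x).
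$$
For $s\le4r$, restricting the last integral in \eqref{e:GG} to $[s,2s]$ gives
$$
\GG_{b_x}(w\1_{B(x,4r)})(x)\ge c\,\theta_{b_x}(s)\av{w}{x,s}.
$$
Use this with $s=(Lb_x)\wedge(4r)$ and with $s=4r$. Since $B(x,4r)\subset\frac12B$, Proposition \ref{p:green}(b) yields $N(x)\le CG_Bw(x)$ for a.e.\ $x\in B_{r/8}$. Integrate against $\phi'(x)\,dx$.
\end{proof}

\begin{prop}\label{p:suff}
Conditions \textbf{(A1)}--\textbf{(A3)} imply \textbf{(HI)}.
\end{prop}

\begin{proof}
Let $f\ge0$ be harmonic in $B_{11r}$. Put $h=(f\wedge n)\1_{D\setminus B}$, $w=Jh$ and $f_n(x)=\E_xh(Y_{\tau_B})$. By \eqref{e:LS},
$$
f_n=G_B(w\1_{B\setminus Q})+u+G_B(w\1_Q)\quad\text{q.e. on }B,
$$
with $u$ as in Lemma \ref{l:creep}. The three lemmas give $\int\phi f_n\le C\int\phi'f_n$. Since $f_n\uparrow f$ q.e.\ on $B$ and $\phi,\phi'$ are arbitrary,
\begin{equation}\label{e:small}
\esup_{B(x_0,r/8)}f\le C\einf_{B(x_0,r/8)}f .
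\end{equation}
Now let $f$ be harmonic in $B(x_1,r_1)\subset D$. Then \eqref{e:small} holds with $r=r_1/800$ for every $x_0\in B(x_1,r_1/2)$. A chain of boundedly many overlapping balls gives \textbf{(HI)}.
\end{proof}

\section{Necessity of the conditions and proofs of the main theorems}\label{s:nec}

We use two kinds of test functions, both harmonic by the strong Markov property. For bounded $h\ge0$, the function $x\mapsto\E_xh(Y_{\tau_B})$ is harmonic in $B$. For bounded $w\ge0$, the function $G_Bw$, extended by zero, is harmonic in $B\setminus{\rm supp}\,w$.

\begin{prop}\label{p:A1}
\textbf{(HI)} implies \textbf{(A1)}.
\end{prop}

\begin{proof}
Suppose $\rho_0>0$. Put $u=G_W1$, extended by zero, and $T=\einf_{\frac12W}u$. For $S=2W\setminus\frac32W$, \eqref{e:LS} gives $\P_x(Y_{\tau_W}\in S)=G_W(J\1_S)(x)\asymp u(x)/\Psi(\ell)$ on $W$. By \textbf{(HI)} and Lemma \ref{l:Z}(c),
\begin{equation}\label{e:u}
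T\le u\le CT\ \text{ a.e. on }\tfrac12W,\qquad u\le C\Phi(\ell)\ \text{ a.e. on }W .
\end{equation}

We first bound $T$ from below. Take $\varphi\in C_c^\infty(B(x_0,\rho_0))$ with $0\le\varphi\le1$, $\varphi=1$ on $B(x_0,\rho_0/2)$ and $|\nabla\varphi|\le4/\rho_0$. By continuity in the radius, $\Phi(\rho_0)\av{V}{x_0,\rho_0}\le1$. Together with \eqref{e:jtail}, this gives
$$
\EE(\varphi,\varphi)=\EE^Z(\varphi,\varphi)+\int\varphi^2q\le C\rho_0^d/\Phi(\rho_0).
$$
By the Cauchy--Schwarz inequality and \eqref{e:u},
$$
c\rho_0^{2d}\le\Big(\int\varphi^2\Big)^2=\EE(G_W\varphi,\varphi)^2\le\EE(\varphi,\varphi)\int\varphi\,G_W\varphi\le\frac{C\rho_0^{2d}\,T}{\Phi(\rho_0)} .
$$
Thus $T\ge c\Phi(\rho_0)$.

Let $b=\epsilon\rho_0$ and $t=\Phi(b)$, so that $t\le CT$. From \eqref{e:FK} we have the perturbation formula $G_W^Z(qu)=G_W^Z1-u$. Subtracting from each side its image under $P_t^{Z,W}$, we get
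$$
\int_0^tP_s^{Z,W}(qu)\,ds\le t+P_t^{Z,W}u\quad\text{a.e. on }W .
$$
For $y\in\frac14W$, \eqref{e:u} and \eqref{e:pbar} give
$$
P_t^{Z,W}u(y)\le CT+C\Phi(\ell)\,|W|\,\bar p(t,\ell/32)\le CT+Ct\le CT .
$$
Since $qu\ge TV/2$ on $\frac12W$, division by $T$ yields
$$
\int_{\frac12W}\int_0^tp_W^Z(s,y,v)\,ds\,V(v)\,dv\le C\quad\text{for a.e. }y\in\tfrac14W .
$$
For such $y$ we have $B(y,b/\epsilon)\subset\frac12W$. Put $b'=\epsilon b/\lambda_0$. If $|y-v|\le b'$, then Lemma \ref{l:Z}(b) and \eqref{e:time} with $a=|y-v|/\epsilon$ show that the inner integral is at least $cg_{b'}(|y-v|)$. By \eqref{e:GG}, $I_V(\cdot,b')\le C$ a.e., hence everywhere, on $\frac14W$.

Finally, $b'\asymp\rho_0$, so Lemma \ref{l:cover} gives $\GG_{\rho_0}(V\1_{\frac14W})\le C$ on $\frac14W$. For $y\in B(x_0,R(x_0))$ we have $B(y,\rho_0)\subset\frac14W$, and therefore $I_V(y,\rho_0)\le C$.
\end{proof}

\begin{prop}\label{p:A2}
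\textbf{(HI)} implies \textbf{(A2)}.
\end{prop}

\begin{proof}
We already know \textbf{(A1)}. Let $K\ge8$ be a constant to be chosen, and suppose that $\rho_0\le\ell/(40K)$. Put $B=B(x_0,2K\rho_0)$ and $f=G_B\1_{B(x_0,\rho_0)}$. By Lemma \ref{l:low}, $f\ge c\Phi(\rho_0)$ a.e.\ on $B(x_0,4\rho_0)$, with $c$ independent of $K$.

Fix a unit vector $e$. The function $f$ is harmonic in $U_s=B(x_0+se,s/2)$ for $3\rho_0\le s\le K\rho_0$. The balls $\frac12U_s$ and $\frac12U_{s'}$ overlap if $s\le s'\le5s/4$, and $\frac12U_{3\rho_0}\subset B(x_0,4\rho_0)$. Applying \textbf{(HI)} at most $C\log K$ times, we get
$$
f\ge cK^{-N}\Phi(\rho_0)\quad\text{a.e. on }\tfrac12U_{K\rho_0},
$$
where $N$ depends only on $C_H$. Comparison with \eqref{e:fine} for $M=N+d$ gives
$$
cK^{-N}\le C\frac{\Phi(\rho_0)}{\Psi(\rho_0)}+C_MK^{-N-d},
$$
with constants independent of $K$. Fix $K$ so large that the last term is at most half of the left side. Then $\Psi(\rho_0)\le CK^N\Phi(\rho_0)$.
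\end{proof}

\begin{prop}\label{p:A3}
\textbf{(HI)} implies \textbf{(A3)}.
\end{prop}

\begin{proof}
Both parts of Proposition \ref{p:green} are now available. Let $r\le R(x_0)$, $b=r\wedge\rho_0$ and $B=B(x_0,4r)$. Let $h\ge0$ be bounded and vanish on $B(x_0,8r)$. By \eqref{e:V}, $w:=Jh$ belongs to $L^1(B)$. The harmonic function $f(x)=\E_xh(Y_{\tau_B})$ equals $G_Bw$ q.e.\ on $B$.

Put $N=\sup_{B(x_0,r)}I_w(\cdot,b)$. By Proposition \ref{p:green}(b) and \eqref{e:GG}, $I_w(\cdot,b)\le Cf$ a.e.\ on $B(x_0,r)$. Thus \textbf{(HI)} gives $N\le C\av{f}{x_0,b}<\infty$.

The mean of $g_b(|\cdot-v|)$ over $B(x_0,b)$ is at most $Cg_b(b\vee|x_0-v|)$. This is clear for $|x_0-v|\ge2b$, and otherwise follows from $\GG_b1\asymp\Phi(b)$. So Proposition \ref{p:green}(a) and Fubini's theorem give
$$
N\le C\Phi(b)\int_b^\infty\frac{\Psi(b)}{\Psi(s)}\av{w\1_B}{x_0,s}\frac{ds}s .
$$
For any $L\ge1$,
$$
\av{w\1_B}{x_0,s}\le\begin{cases}
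L^d\av{w}{x_0,(Lb)\wedge(4r)},&b\le s\le Lb,\\
CN/\Phi(b),&Lb<s\le r,\\
4^d\av{w}{x_0,4r},&s>r,
\end{cases}
$$
where the middle line is Lemma \ref{l:cover}. Hence, with $C$ independent of $L$,
$$
N\le CL^d\Phi(b)\av{w}{x_0,(Lb)\wedge(4r)}+CL^{-2\delta_1}N+C\Phi(b)\frac{\Psi(b)}{\Psi(r)}\av{w}{x_0,4r}.
$$
Fix $L$ with $CL^{-2\delta_1}\le1/2$ and absorb the middle term. This proves \eqref{e:A3} for $w=Jh$ and every $y\in B(x_0,r)$. Both sides of \eqref{e:A3} are finite integrals against $h(z)\,dz$, and $h$ is arbitrary. So \eqref{e:A3} holds for $w=J(\cdot,z)$ and a.e.\ $z\in D\setminus B(x_0,8r)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t:main}:}
(a) Combine Propositions \ref{p:suff} and \ref{p:A1}--\ref{p:A3}, noting that each of the three conditions persists when $\Lambda$ is increased.

(b) Let $B=B(x_1,r/8)$ and $h=f\1_{B(x_2,r/16)}$. By harmonicity and \eqref{e:LS}, $f\ge G_B(Jh)$ a.e.\ on $B$. Symmetry and \eqref{e:exit} give
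$$
\int_Bf\ge\int_BJh\cdot G_B1\ge c\,\Phi(r\wedge\rho(x_1))\,r^{2d}\bar J\einf_{B(x_2,r/2)}f .
$$
Now apply \textbf{(HI)} in both balls.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t:H5}:}
(a) By \eqref{e:VW} and \textbf{(H5$'$)}, $V-\kappa$ is comparable to a constant a.e.\ on $W$. Hence there is $m=m(x_0)$ such that $V+1/\Phi(\ell)\asymp m$ a.e.\ on $W$.

For a small $c>0$, the radius $s=\Phi^{-1}(c/m)$ satisfies $s\le R(x_0)$ and $\Phi(s)\av{V}{x_0,s}\le1$. So $m\Phi(\rho_0)\ge c$. On the other hand,
$$
m\Phi(\rho_0)\le C\Phi(\rho_0)\big(\av{V}{x_0,\rho_0}+1/\Phi(\ell)\big)\le C .
$$
This proves the formula for $\rho$ at Lebesgue points of $V$. It also gives $I_V(y,\rho_0)\le Cm\Phi(\rho_0)\le C$ for $y\in B(x_0,R(x_0))$, which is \textbf{(A1)}.

Condition \textbf{(A3)} holds with $L=1$, since by \textbf{(H5$'$)} the function $w$ in \eqref{e:A3} is comparable to a constant a.e.\ on $B(x,4r)$. Thus \textbf{(HI)} is equivalent to \textbf{(A2)}. If $\delta_2<1$, then \textbf{(A2)} holds because $\Phi\asymp\Psi$. If $V\Phi(\delta_D)$ is bounded, then $\rho\asymp\delta_D$ and \textbf{(A2)} is void for large $\Lambda$.

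(b) Sufficiency follows from (a), where the constants do not depend on $\lambda$. Conversely, let $B(x,2r)\subset D$ and $B=B(x,3r/2)$. Let $G_B^\lambda$ be the $\lambda$-resolvent of the part in $B$ of the process with $\kappa=0$. Take a bounded $h\ge0$ vanishing on $B(x,2r)$. Then $w=Jh\in L^1(B)$ by \eqref{e:V}.

By \eqref{e:LS}, $G_B^\lambda w$ agrees on $B$ with a function harmonic in $B$ for the process with $\kappa\equiv\lambda$. A chain of balls gives $\int\phi\,G_B^\lambda w\le C\int\phi'G_B^\lambda w$ for all bounded probability densities $\phi,\phi'$ on $B(x,r)$. As $\lambda\to\infty$, $\lambda G_B^\lambda w\to w$ in $L^1(B)$. Hence $\int\phi\,Jh\le C\int\phi'Jh$. Since $h$ is arbitrary,
$$
\int\phi\,J(\cdot,z)\le C\int\phi'J(\cdot,z)\quad\text{for a.e. }z\in D\setminus B(x,2r).
$$
Let $\phi,\phi'$ run through the normalized indicators of balls in $B(x,r)$ with rational centres and radii. Lebesgue's differentiation theorem gives \textbf{(H5$'$)}.\qed

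\begin{remark}\label{r:point}
Suppose that $\delta_2<1$ and $V$ is locally bounded. By \cite[Section 3]{KSV}, $Y$ can then be started at every point, and its parts in relatively compact open sets have transition densities. In \cite{KSV} the mean value property is required at every point. If $f\ge0$ is harmonic in this sense near $x$, and $U$ is a small ball about $x$, then
$$
P_t^Uf(x)=\E_x[f(Y_{\tau_U});t<\tau_U]\to f(x)\quad\text{as }t\to0.
$$
Hence $\einf_Uf\le f(x)\le\esup_Uf$, and all our Harnack inequalities hold pointwise. The test functions of this section are then harmonic in the pointwise sense. So the pointwise Harnack inequality is also equivalent to \textbf{(A1)}--\textbf{(A3)}.
\end{remark}

\section{Examples}\label{s:ex}

Throughout this section $D=B(0,1)$, $d\ge2$ and $\gamma\ge0$. Except in Subsection \ref{ss:A2}, $\Psi(r)=r^\alpha$ with $0<\alpha<2$.

\subsection{Kernels that blow up at the boundary}
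Let $\kappa=0$ or $\kappa=\delta_D^{-\gamma}$, and
$$
\sB(x,y)\asymp\Big(1+\frac{|x-y|^2}{\delta_D(x)\delta_D(y)}\Big)^\beta ,
$$
with $\sB$ symmetric and merely measurable. Conditions \textbf{(H2)} and \textbf{(H5$'$)} are immediate, and \textbf{(H0)} holds exactly when $\beta<1$. By Theorem \ref{t:H5}, \textbf{(HI)} holds for all $\gamma$ and all $\beta<1$, that is, whenever the form is defined. The examples of this type in \cite[Section 7.2]{KSV} have $\beta<1\wedge\alpha$, and the killing allowed there has $\gamma\le\alpha$. For $\alpha<\beta<1$, \textbf{(H3)} fails because $V-\kappa\ge c\delta_D^{-\beta}$.

\subsection{Failure of (A2) alone}\label{ss:A2}
Let $\sB=1$, $\kappa=\delta_D^{-\gamma}$ and $\Psi(r)=r^2\log^2(e+1/r)$. Then \eqref{e:scal} holds with $\delta_2=1$, and $\Phi(r)\asymp r^2\log(e+1/r)$ for $r\le1$. Theorem \ref{t:H5}(a) applies, and its proof gives \textbf{(A1)} and \textbf{(A3)}.

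If $\gamma<2$, then $V\Phi(\delta_D)$ is bounded. If $\gamma\ge2$, then at the boundary $V\Phi(\delta_D)\to\infty$, so $\rho/\delta_D\to0$, while $\Psi(\rho)/\Phi(\rho)\to\infty$. Hence \textbf{(HI)} holds if and only if $\gamma<2$. In particular, the sufficient condition $\delta_2<1$ in Theorem \ref{t:H5}(a) cannot be relaxed to $\delta_2\le1$.

\subsection{Failure of (A3) alone}\label{ss:A3}
Let $S=\{x\in D:|x|>1/2,\ x^{(1)}>0\}$, where $x^{(1)}$ is the first coordinate, and let $D_0=B(0,1/4)$. Put $\sB(x,z)=\sB(z,x)=\delta_D(x)$ for $x\in S$, $z\in D_0$, and $\sB=1$ otherwise. Let $\kappa=\delta_D^{-\gamma}$. Then \textbf{(H0)}--\textbf{(H3)} hold, $V\asymp\delta_D^{-(\alpha\vee\gamma)}$ and $\rho\asymp\delta_D^{1\vee(\gamma/\alpha)}$. So \textbf{(A1)} and \textbf{(A2)} hold.

Let $x,r,z$ be as in \textbf{(A3)}. Within $B(x,4r)$, the function $J(\cdot,z)$ is comparable to a constant on each of $S$, $D_0$ and $D\setminus(S\cup D_0)$. Any of these sets that meets $B(x,2r)$ fills a fixed proportion of $B(x,4r)$. Hence the (UJS)-type bound
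$$
J(y,z)\le C\av{J(\cdot,z)}{x,4r},\qquad y\in B(x,2r),
$$
holds. If $\gamma\le\alpha$, then $b\asymp r$ and \textbf{(A3)} follows.

Now let $\gamma>\alpha$. Take $x$ near $\partial D$ with $r=R(x)$ and $x^{(1)}=r/4$. Let $y$ be its reflection in $\{x^{(1)}=0\}$, and let $z\in D_0$. For fixed $L$ and small $\delta_D(x)$ we have $Lb<r/4$. The left side of \eqref{e:A3} is then at least $c\Phi(b)$, while the right side is at most $C\Lambda\Phi(b)(\delta_D(x)+\delta_D(x)^{\gamma-\alpha})$. So for this kernel \textbf{(HI)} holds if and only if $\gamma\le\alpha$.

\subsection{Failure of (A1) alone}
Let $\sB=1$ and $\kappa=\delta_D^{-\gamma}\1_S$ with $\gamma>\alpha$. Conditions \textbf{(A2)} and \textbf{(A3)} hold, as in the proof of Theorem \ref{t:H5}(a). For the points $x,y$ of Subsection \ref{ss:A3} we have $\rho(y)\asymp\delta_D(x)$ and $\rho(x)\asymp\delta_D(x)^{\gamma/\alpha}$. By Lemma \ref{l:rho}, \textbf{(A1)} fails, and so does \textbf{(HI)}. By contrast, \textbf{(HI)} holds both for the smaller killing $0$ and for the larger killing $\delta_D^{-\gamma}$.

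\end{document}
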